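\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{\indent Theorem}[section]
\newtheorem{proposition}[theorem]{\indent Proposition}
\newtheorem{definition}[theorem]{\indent Definition}
\newtheorem{lemma}[theorem]{\indent Lemma}
\newtheorem{assumption}[theorem]{\indent Assumption}
\newtheorem{remark}[theorem]{\indent Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title{Non-existence of the global attractor for a weakly damped wave equation with super-quintic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In three dimensions, the weakly damped wave equation has a compact global attractor if its nonlinearity is dissipative and grows with an exponent $q<5$. We prove that this fails for every $q>5$. For any smooth bounded domain and any constant damping, we construct a scalar autonomous equation, with a smooth dissipative nonlinearity of growth $q$, that has no compact attracting set in the energy space. The reason is a smooth solution that leaves an equilibrium at $t=-\infty$ and concentrates a positive amount of energy at one point in finite time. Every weak continuation of this solution violates the energy equality. The solution is built from infinitely many Lorentz invariant fronts.
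\end{abstract}

\section{Introduction}
We study the long-time behaviour of the weakly damped wave equation
\begin{equation}\label{eq}
\begin{cases}
\partial_t^2u+\gamma\partial_tu-\Delta u+g(u)=h(x,u),\quad x\in\Omega,\\
u|_{\partial\Omega}=0,
\end{cases}
\end{equation}
where $\Omega\subset\R^3$ is a smooth bounded domain, $\gamma>0$, and $u$ is real valued. The state $\xi_u=(u,\partial_tu)$ lies in $\mathscr E=H^1_0(\Omega)\times L^2(\Omega)$. The term $g$ is the leading nonlinearity, and $h$ is a bounded smooth source.

\begin{assumption}\label{A}
\textbf{(G)} $g\in\mathcal C^\infty(\R)$, $g(0)=0$, and, with $G(s)=\int_0^sg$,
\begin{equation}\label{G}
|g'(s)|\le C(1+|s|^{q-1}),\qquad g(s)s\ge-C,\qquad G(s)\ge-C.
\end{equation}
\textbf{(H)} $h\in\mathcal C^\infty(\bar\Omega\times\R)$, and $h(x,s)=0$ for large $|s|$.
\end{assumption}

The theory of attractors for such equations has advanced by raising the exponent $q$. The range $q\le3$ is classical \cite{ach,bv,ball}. Using the Strichartz estimates of \cite{bss,blp}, Kalantarov, Savostianov and Zelik \cite{ksz} obtained a compact global attractor for $q<5$ under the growth and sign conditions on $g$, with a source $h=h(x)$. They also treated $q=5$ under further structural conditions. The quintic theory has since been extended to non-autonomous forces \cite{sz}, to nonlinear damping \cite{ln}, and, by Zhou, Li, Zhu and Mei \cite{zlzm}, to the nonlocal damping $\mathcal J(\|\partial_tu\|^2)\partial_tu$. The last paper is our starting point. Like the others, it stops at $q=5$.

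Beyond the quintic exponent the picture is as follows.
\begin{enumerate}
\item Weak attraction

Global weak solutions exist \cite{strauss}. For coercive nonlinearities, Chepyzhov and Vishik \cite{cv} constructed attractors in the weak topology, with no restriction on $q$.

\item Asymptotic compactness

Ball \cite{ball} obtained a strong attractor for supercritical nonlinearities under the unproved hypothesis that weak solutions satisfy the energy equality. Zelik \cite{zelik} showed, for a class of supercritical nonlinearities, that trajectories on the weak attractor are regular near $t=-\infty$, and for all times if the damping is large. Whether a strong attractor exists in general was left open.

\item Singularities

Ill-posedness in the energy space is known \cite{imm}. Blow-up from smooth data for undamped defocusing equations was proved by Tao \cite{tao} for systems in $\R^3$, and by Shao, Wei and Zhang \cite{swz} for complex fields in dimension $d\ge4$. Cadiot, Ionescu and Palasek \cite{cip} obtained it for real fields in dimension $d\ge6$; see also \cite{swz2}. Blow-up alone does not decide the question of the attractor. At a discretely self-similar supercritical singularity, such as those of \cite{tao,cip}, the energy in the backward light cone tends to zero, and this is compatible with compactness in $\mathscr E$.
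\end{enumerate}

So the basic question is whether the restriction $q\le5$ comes from the method or from the equation. We show that, in the class \eqref{G}, it comes from the equation. After a translation we may assume that $0\in\Omega$.

\begin{theorem}\label{T1}
Let $q>5$ and $\gamma>0$. There are $g$ and $h$ satisfying Assumption \ref{A}, with $h=0$ for $x$ near $0$, and a solution $u\in\mathcal C^\infty((-\infty,0)\times\bar\Omega)$ of \eqref{eq} with the following properties.
\begin{enumerate}[(i)]
\item $\xi_u$ is bounded in $\mathscr E$, and $u(t,x)=e^{\lambda t}\varphi_0(x)$ for $t\le-1$, where $\lambda>0$.
\item There are $c_0>0$ and times $t_k\uparrow0$ such that
\begin{equation}\label{conc}
\int_{|x|\le|t_k|}|\partial_tu(t_k,x)|^2\,dx\ge c_0\qquad\text{for all }k.
\end{equation}
\end{enumerate}
\end{theorem}

The consequences do not depend on a choice of weak solutions, because they involve only smooth ones.

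\begin{definition}
A set $\mathscr A\subset\mathscr E$ is (weakly) attracting if the following holds. For every bounded set $B\subset\mathcal C^2(\bar\Omega)\times\mathcal C^1(\bar\Omega)$ and every (weak) neighbourhood $\mathscr U$ of $\mathscr A$ in $\mathscr E$, there is $T$ such that $\xi_w(t)\in\mathscr U$ whenever $t\ge T$ and $w$ is a smooth solution of \eqref{eq} on $[0,t]$ with $\xi_w(0)\in B$.
\end{definition}

The global attractor of any class of solutions that includes the smooth ones has this property. We write
\[
\mathcal E_u(t)=\frac12\|\xi_u(t)\|_{\mathscr E}^2+\int_\Omega\Big(G(u)-\int_0^uh(x,s)\,ds\Big)dx,
\]
so that smooth solutions satisfy $\frac{d}{dt}\mathcal E_u=-\gamma\|\partial_tu\|^2$. Here $\|\cdot\|$ is the $L^2$ norm.

\begin{theorem}\label{T2}
Let $g$, $h$ and $u$ be those constructed for Theorem \ref{T1}.
\begin{enumerate}[(i)]
\item Eq.~\eqref{eq} has no compact attracting set in $\mathscr E$, and hence no global attractor. Moreover, no weakly attracting set is precompact in $\mathscr E$. Every such set has infinite fractal dimension in $\mathscr E$ and is not a bounded subset of $H^{1+s}\times H^s$ for any $s>0$.
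\item The solution $u$ extends to a global weak solution. Every weak extension past $t=0$ violates the energy equality: $\mathcal E_u(0)\le\lim_{t\uparrow0}\mathcal E_u(t)-c_0/2$.
\item If $\Omega$ is star-shaped, Eq.~\eqref{eq} is nevertheless dissipative. There are $C,c>0$ such that all smooth solutions satisfy $\mathcal E_w(t)\le C|\mathcal E_w(0)|e^{-ct}+C$ for $t\ge0$, as long as they exist.
\end{enumerate}
\end{theorem}

To our knowledge, this is the first example in which supercritical growth destroys the global attractor of the weakly damped wave equation. As in \cite{tao}, the nonlinearity is constructed together with the solution. It is not monotone, and the pure power case remains open; see Remark \ref{R}.

The proof has four parts.
\begin{enumerate}[I.]
\item The potential $G$ is a staircase, and $g$ has unstable zeros $A_k$ with alternating signs and $|A_k|\to\infty$. The undamped equation has Lorentz invariant fronts that carry the field from $A_k$ to $A_{k+1}$. These are relatives of Coleman's vacuum bubbles \cite{coleman}; a similar flight of a field between vacua appears in \cite{eghl}. A constant state is Lorentz invariant about every point, so consecutive fronts can have different centres. We choose the centres so that each front passes almost all of its energy to a much smaller one.
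\item Damping breaks the Lorentz invariance. We correct each front to all orders, using a partial hodograph transform as in free boundary problems \cite{kn}.
\item We then remove the remaining error, following a familiar pattern (see, e.g., \cite{kst}). The states $A_k$ are exponentially unstable in both directions of time, so we evolve in the radial variable instead. This device is standard in one-dimensional control theory \cite{zuazua}. Here it turns the instability into a positive mass, and the monotonicity of the fronts gives polynomial bounds.
\item The first front is spatially homogeneous. This lets us connect the solution to the equilibrium $0$ by means of the source $h$.
\end{enumerate}

Section 2 collects facts about radial waves. The nonlinearity and the fronts are built in Section 3, and the approximate solution in Section 4. Theorem \ref{T1} is proved in Section 5 and Theorem \ref{T2} in Section 6.

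The construction has two small parameters: first $\delta$ is fixed, and then $b_1$. The letter $K\geq1$ denotes an \emph{absolute} exponent, which may increase from line to line. Only finitely many values occur, and we take $\delta$ so small that
\begin{equation}\label{delta}
K\delta\le\frac1{10},\qquad \frac{4+16\delta}{1-\delta}\le q-1 .
\end{equation}
This is where $q>5$ is used. Up to the end of Section 5.2, the constants $C,c$ and those in $O(\cdot)$ and $\asymp$ are independent of $b_1$ and of the index $k$. The only exception is the constant in \eqref{G}.

\section{Preliminaries}
\subsection{Radial waves evolved from the axis}
Radial functions are regarded as even functions of $r$. Put
\[
\Box=\partial_t^2-\partial_r^2-\tfrac2r\partial_r,\qquad \cP(u)=\Box u+\gamma\partial_tu+g(u).
\]
For $r\ge0$ we use the null coordinates
\[
a=-t-r,\qquad b=-t+r .
\]
The backward light cone of the origin, without its vertex, is $\mathcal K=\{0\le a\le b,\ b>0\}$. We say that $(a',b')$ \emph{precedes} $(a,b)$ if $a\le a'\le b'\le b$. Define
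\begin{equation}\label{S}
\cS Y(t,r)=-\frac1{2r}\int_0^r\int_{|t'-t|\le r-r'}r'\,Y(t',r')\,dt'dr' .
\end{equation}
The integral is over the predecessors of $(t,r)$. The function $\phi=r\cS Y$ solves $\phi_{tt}-\phi_{rr}=rY$ with $\phi=\phi_r=0$ at $r=0$, so $\Box\cS Y=Y$.

\begin{lemma}\label{LS}
Let $b_0\le1$ and $\mathcal T=\mathcal K\cap\{b\le b_0\}$.
\begin{enumerate}[(i)]
\item On $\mathcal T$ we have $|\cS Y|\le\sup|r'Y|\le\sup|Y|$, and $|\partial_t\cS Y|\le\sup|Y|$ for continuous $Y$. The suprema are over the predecessors.
\item For bounded $\cW$ and $F$, the equation $Y+\cW\cS Y=F$ has a unique bounded solution. It is continuous if $\cW$ and $F$ are.
\item Let $X^n$ be the space of even $\mathcal C^n$ functions on $\mathcal T$ whose derivatives of order at most $n$ are $O(b^M)$ for every $M$. Then $\cS X^n\subset X^{n+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $Y_\pm=Y(t\pm r(1-\kappa),r\kappa)$. Then
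\begin{gather*}
\frac{\cS Y}r=-\frac r2\int_0^1\!\!\int_{|\theta|\le1-\kappa}\kappa\,Y(t+r\theta,r\kappa)\,d\theta\, d\kappa,\\
\partial_t\cS Y=-\frac r2\int_0^1\kappa(Y_+-Y_-)\,d\kappa,\qquad
\partial_r\cS Y=-\frac{\cS Y}r-\frac r2\int_0^1\kappa(Y_++Y_-)\,d\kappa .
\end{gather*}
These formulas and \eqref{S} give (i) and (iii). For (ii), the Neumann series converges because $|(\cW\cS)^nF|\le\|\cW\|_\infty^n\|F\|_\infty r^{2n}/(2n+1)!$.
\end{proof}

\subsection{An energy estimate}
The point of the next lemma is that the growth rate does not depend on the size of the potential.

\begin{lemma}\label{LE}
Let $\Lambda\ge1$, and let $W=W(s)\le\Lambda^2$ be smooth. Suppose that $\omega''+W\omega\le4\omega$ for some positive smooth $\omega$. Let $\Theta$ and $F$ be bounded functions of $(s,\rho)$ with bounded support, and let $\sup_\rho\|\Theta\|_{L^2_s}\le1/\Lambda$. Then the solution of
\[
\phi_{\rho\rho}-\phi_{ss}-(W+\Theta)\phi=F,\qquad \phi=\phi_\rho=0\ \text{ at }\rho=0,
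\]
satisfies $|\phi(s,\rho)|\le\Lambda e^{4\rho}\sup_{\rho'}\|F(\cdot,\rho')\|_{L^2_s}$ for $\rho\geq0$.
\end{lemma}
\begin{proof}
The solution has finite energy and compact support in $s$. Integration by parts gives
\[
\int\big(\phi_s^2+(4-W)\phi^2\big)ds\ge\int\omega^2\big((\phi/\omega)_s\big)^2ds\ge0 .
\]
Hence $I(\rho)=\int(\phi_\rho^2+\phi_s^2+(5-W)\phi^2)\,ds$ dominates $\|\phi_\rho\|^2+\|\phi\|^2$, and
\[
2\|\phi\|_\infty^2\le\|\phi_s\|^2+\|\phi\|^2\le I+\Lambda^2\|\phi\|^2\le2\Lambda^2I.
\]
Therefore $I'=2\langle5\phi+\Theta\phi+F,\phi_\rho\rangle\le8I+\|F\|^2$. Now apply Gronwall's inequality.
\end{proof}

\section{The nonlinearity and the fronts}
\subsection{Scales and steps}
For $k\ge1$ define
\begin{equation}\label{scales}
\eps_k=b_k^\delta,\quad a_k=\eps_k^2b_k,\quad b_{k+1}=\eps_k^3b_k,\quad a_k'=\eps_k^{7/2}b_k,\quad T_k=\eps_k^4b_k,\quad m_k=T_k^{-1}.
\end{equation}
Then $a_k^2=T_kb_k$, $a_k'^2=T_kb_{k+1}$ and $\eps_k^2\le\eps_{k+1}=\eps_k^{1+3\delta}\le\eps_k$. Moreover $\sum_k\eps_k\to0$ as $b_1\to0$.

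Fix a smooth $\beta\ge0$ on $[0,\infty)$ with $\beta(y)=y$ for $y\le\frac12$, $\beta(y)=0$ for $y\ge2$, and $\int\beta=\frac12$. Fix $\chi\in\mathcal C_0^\infty((-1,1);[0,1])$ equal to $1$ near $0$. Let $\beta_k(y)=\beta(y)$ for $y\ge0$, and $\beta_k(y)=y\chi(y/b_k^4)$ for $y<0$. The nonlinearity will be $g=\sum_{k\ge0}g_k$, where for $k\ge1$
\begin{equation}\label{step}
g_k(u)=\sigma_km_kv_k\,\beta_k(y)\quad\text{if}\quad u=A_k-\sigma_k\frac{v_k}{m_k}\,y,\qquad\sigma_k=(-1)^{k+1}.
\end{equation}
In particular $g_k'=-m_k^2\beta_k'(y)$. We shall choose the levels $A_k$ and the speeds $v_k$ so that
\begin{equation}\label{sizes}
\tfrac12\le v_kb_k^{3/2}\le2,\qquad A_1\asymp b_1^{-1/2},\qquad \sigma_{k+1}A_{k+1}\asymp\eps_k^{-1}b_k^{-1/2}=(\eps_k/b_{k+1})^{1/2}.
\end{equation}
These relations imply
\begin{equation}\label{sizes2}
c(\eps_k/b_k)^{1/2}\le|A_k|\le Cb_k^{-1/2},\qquad |A_k|\le C\eps_k|A_{k+1}|,\qquad v_k/m_k\le C\eps_k^3|A_k|.
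\end{equation}
Thus the steps $g_k$ are narrow and far apart.

\subsection{The homogeneous front}
Put $v_1=b_1^{-3/2}$. Let $y(t)$ solve $y''+\gamma y'=m_1^2\beta(y)$, with $y=\frac12e^{-\nu(t+2b_1)}$ for $t\ge-2b_1$. Here $\nu>0$ and $\nu^2-\gamma\nu=m_1^2$. From $d(e^{2\gamma t}y'^2)=2e^{2\gamma t}m_1^2\beta(y)\,dy$ we get $m_1/3\le-y'\le2m_1$ on $[-4b_1,-2b_1]$. Since $m_1b_1$ is large, $y\ge2$ for $t\le-\frac52b_1$.

Take a smooth $\vartheta$ with values in $[0,1]$, equal to $0$ on $(-\infty,-4]$ and to $1$ on $[-3,\infty)$. Define the increasing function $U_0$ and the level $A_1$ by
\[
U_0'=-\vartheta(t/b_1)\frac{v_1}{m_1}y'+\big(1-\vartheta(t/b_1)\big)v_1e^{t/b_1},\qquad U_0(-\infty)=0,\qquad A_1=U_0(+\infty).
\]
Then $A_1\asymp b_1^{-1/2}$, $U_0=A_1-v_1y/m_1$ for $t\ge-3b_1$, and
\begin{equation}\label{U0}
U_0(t)=b_1^{-1/2}e^{t/b_1}\qquad\text{for }t\le-4b_1 .
\end{equation}
Define $g_0(U_0(t))=-U_0''(t)-\gamma U_0'(t)$ for $t\le-\frac52b_1$. This vanishes for $t\ge-3b_1$, and we extend $g_0$ by zero to larger values. For $u\le0$ put $g_0(u)=-(b_1^{-2}+\gamma b_1^{-1})u\chi(u)$. By \eqref{U0}, $g_0\in\mathcal C_0^\infty(\R)$, and
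\[
U_0''+\gamma U_0'+(g_0+g_1)(U_0)=0\quad\text{on }\R .
\]
Rescaling $t$ by $b_1$ and $u$ by $b_1^{-1/2}$ gives
\begin{equation}\label{g0}
|g_0^{(n)}|\le C_nb_1^{-2}\ \ (n\ge1),\qquad\int|g_0''|\le Cb_1^{-2},\qquad\int|g_0|\le Cv_1^2 .
\end{equation}
The supports of $g_0$ and $g_1$ are at least $v_1b_1/6$ apart.

\subsection{Lorentz invariant fronts}
For $k\ge1$ we use hyperbolic coordinates centred at the point $(T_k,0)$, which lies above the vertex of $\mathcal K$:
\begin{equation}\label{hyp}
T_k-t=\tau\cosh\rho,\quad r=\tau\sinh\rho,\quad\tau=e^s;\qquad e^{s-\rho}=T_k+a,\quad e^{s+\rho}=T_k+b .
\end{equation}
Note that $\tau$ decreases as $t$ increases. A function $U(\tau)$ solves $\Box U+g(U)=0$ if and only if
\begin{equation}\label{ode}
U''+\frac3\tau U'+g(U)=0 .
\end{equation}
Put $\tau_k^+=(1-2\eps_k)a_k$ and $\tau_k^-=(1+3\eps_k)a_k'$. Let $\mathrm I_n$ and $\mathrm K_n$ be the modified Bessel functions. We use the identities $(\mathrm I_1/x)'=\mathrm I_2/x$ and $(\mathrm K_1/x)'=-\mathrm K_2/x$. We also use that $\mathrm I_2$ increases, that $\mathrm K_2$ decreases, and that $\mathrm I_2/\mathrm I_1$ and $\mathrm K_2/\mathrm K_1$ are $1+O(1/x)$ as $x\to\infty$.

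\begin{proposition}\label{Pfront}
One can choose $A_k$ and $v_k$ satisfying \eqref{sizes} so that, for each $k\ge1$, Eq.~\eqref{ode} has a solution $U_k$ on $(0,\infty)$ with $\sigma_kU_k'>0$ and
\begin{align}
U_k&=A_k-\sigma_k\frac{v_k}{m_k}y_+,& y_+&=\frac{\tau_k^+\,\mathrm K_1(m_k\tau)}{2\tau\,\mathrm K_1(m_k\tau_k^+)}&&\text{for }\tau\ge\tau_k^+,\label{tail+}\\
U_k&=A_{k+1}-\sigma_{k+1}\frac{v_{k+1}}{m_{k+1}}y_-,& y_-&=\frac{\tau_k^-\,\mathrm I_1(m_{k+1}\tau)}{2\tau\,\mathrm I_1(m_{k+1}\tau_k^-)}&&\text{for }\tau\le\tau_k^-.\label{tail-}
\end{align}
Moreover,
\begin{equation}\label{speed}
cv_k\le|U_k'|\le Cv_{k+1}\qquad\text{on }[\tau_k^-,\tau_k^+].
\end{equation}
The function $g$ satisfies Assumption \ref{A}\textbf{(G)}, and for $n,k\ge1$
\begin{equation}\label{gbounds}
\sup_{|u|\le2|A_k|}|g^{(n)}(u)|\le C_nm_k^2b_k^{-4(n-1)},\qquad\int_{|u|\le2|A_k|}|g''|\le Cm_k^2 .
\end{equation}
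\end{proposition}

\begin{proof}
Suppose that $g_0,\dots,g_k$ have been chosen, and write $\eps=\eps_k$. Let $U$ solve \eqref{ode} with the nonlinearity $g_0+\dots+g_k$ and be given by \eqref{tail+} for $\tau\ge\tau_k^+$. We follow $U$ as $\tau$ decreases. As long as $U$ is monotone, $J=\tau^3|U'|$ obeys
\begin{equation}\label{J}
d(J^2)=-2\tau^6(g_0+\dots+g_k)(U)\,dU .
\end{equation}

\textbf{Step 1. Leaving $A_k$.} Use the variable $y$ of \eqref{step}. Since $m_k\tau_k^+\asymp\eps^{-2}$, at $\tau_k^+$ we have $y=\frac12$ and $-y'=\frac12m_k(1+O(\eps^2))$. For $0\le\tau_k^+-\tau\le10/m_k$, \eqref{J} gives
\[
y'^2=m_k^2\big(1+O(\eps^2)\big)\Big(\frac14+2\int_{1/2}^y\beta\Big).
\]
So $y$ reaches $2$ in this interval. At that moment $|U'|=v_k(1+O(\eps^2))$ and
\begin{equation}\label{Jk}
J=a_k^3v_k\big(1+O(\eps)\big).
\end{equation}

\textbf{Step 2. Crossing the earlier steps.} Let $k\ge2$. By \eqref{J}, \eqref{g0} and $\int|g_j|\le Cv_j^2$, the further change of $J^2$ is at most $Ca_k^6v_{k-1}^2\le C\eps a_k^6v_k^2$.

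Let $k=1$. Then $J$ is constant until $U$ reaches the support of $g_0$. This requires $J/(2\tau^2)\ge v_1b_1/6$, that is, $\tau\le C\eps a_1$. So the change of $J^2$ is at most $C\eps^6a_1^6v_1^2$.

In both cases $U$ stays monotone and \eqref{Jk} holds for all smaller $\tau$.

\textbf{Step 3. Arriving at $A_{k+1}$.} Continue $y_-$ to $\tau>\tau_k^-$ as a solution of $y''+3y'/\tau=m_{k+1}^2\beta(y)$. We have $m_{k+1}\tau_k^-\ge\eps^{-2}$. As in Step 1, $y_-$ reaches $2$ at some $\tau_*=a_k'(1+O(\eps))$, with $y_-'(\tau_*)=m_{k+1}(1+O(\eps^2))$. We now \emph{define}
\[
v_{k+1}=\frac{m_{k+1}|U'(\tau_*)|}{y_-'(\tau_*)},\qquad A_{k+1}=U(\tau_*)+2\sigma_{k+1}\frac{v_{k+1}}{m_{k+1}} .
\]
Put $U_k=U$ for $\tau\ge\tau_*$, and $U_k=A_{k+1}-\sigma_{k+1}v_{k+1}y_-/m_{k+1}$ for $\tau\le\tau_*$. The values and the derivatives match at $\tau_*$. Since $(a_k/a_k')^3=(b_k/b_{k+1})^{3/2}$, \eqref{Jk} yields
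\begin{equation}\label{transfer}
v_{k+1}b_{k+1}^{3/2}=\big(1+O(\eps_k)\big)v_kb_k^{3/2}.
\end{equation}
As $\sum\eps_k$ is small, the first relation in \eqref{sizes} persists. Integrating $|U'|=J/\tau^3$ gives $|U(\tau_*)-A_k|\asymp a_k^3v_k/a_k'^2\asymp\eps^{-1}b_k^{-1/2}$, which is the last relation.

By \eqref{sizes2}, the supports of the $g_j$ are disjoint, and the range of $U_k$ misses those with $j\ge k+2$. So $U_k$ solves \eqref{ode}. The bounds \eqref{speed} follow from Steps 1--3.

\textbf{Step 4. Properties of $g$.} The bounds \eqref{gbounds} follow from \eqref{step}, \eqref{g0} and $m_k\le v_k$. On the support of $g_k$, $k\ge1$, we have $|u|\ge cb_k^{-(1-\delta)/2}$ and $|g'(u)|\le Cb_k^{-2-8\delta}$. By \eqref{delta} this gives the growth condition. The product $ug_k(u)$ is negative only for $-b_k^4<y<0$, and there $|ug_k(u)|\le C|A_k|m_kv_kb_k^4\le1$. These intervals have finite total length, so $G$ is also bounded below.
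\end{proof}

The quantity $v_k^2b_k^3$ measures the energy that the $k$-th front carries inside $\mathcal K$. Thus \eqref{transfer} is the source of the concentration in \eqref{conc}.

\section{The approximate solution}
\subsection{Damped fronts}
In this subsection $k\ge1$ is fixed and $\eps=\eps_k$. We also fix an integer $N\ge1$. Constants may depend on $N$, and $b_k$ is assumed small in terms of $N$. Put
\[
V(s)=U_k(e^s),\qquad\omega=|V'|>0,\qquad p=\omega'/\omega,\qquad W=e^{2s}g'(V).
\]
Eq.~\eqref{ode} and its derivative read
\begin{equation}\label{omega}
e^{2s}g(V)=-(p+2)V',\qquad\omega''+W\omega=4\omega .
\end{equation}
Since $g'(V)<0$ in the ranges \eqref{tail+} and \eqref{tail-}, we have $W\le\eps^{-K}$ on all of $\R$.

Let $I_0=[\log\tau_k^-,\log\tau_k^+]$. We obtain the interval $I$ by adding two \emph{tails} to $I_0$. The right tail has length $N|\log b_k|/(m_ka_k)$, and the left tail has length $N|\log b_k|/(m_{k+1}a_k')$. Both lengths lie in $[\eps^K,\eps^{3/2}]$. Proposition \ref{Pfront} gives the following facts.
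\begin{itemize}
\item On the tails, $y_\pm\ge b_k^{2N}$ and $\omega$ decreases away from $I_0$. On their outer halves, $y_\pm\le b_k^{N/3}$.
\item $\omega\ge\eps^K\sup_I\omega$ on $I_0$, and $\omega\ge\eps^Kb_k^{2N}\sup_I\omega$ on $I$.
\item $|p|+|W|+b_k^{1/2}\omega\le\eps^{-K}$ on $I$.
\end{itemize}

We denote the variable in $I$ by $S$. For a function of $(S,\rho)$, the notation $f=\cO(X)$ means that
\[
|(b_k^5\partial_S)^i\partial_\rho^jf|\le C_{ij}X\qquad\text{for all }i,j\geq0 .
\]
We have $p=\cO(\eps^{-K})$. Indeed, suppose that this bound holds up to order $i$. Then $V''=pV'$ gives $|(b_k^5\partial_S)^lV|\le C\eps^{-K}b_k^{9/2}\le Cb_{k+1}^4$ for $1\le l\le i$. So \eqref{gbounds} bounds $W$ up to order $i$, and $p'=4-W-p^2$ gives the order $i+1$.

We look for a damped front in the implicit form
\begin{equation}\label{hod}
u(s,\rho)=V(S),\qquad s=S+z(S,\rho),
\end{equation}
with $z$ small and even in $\rho$. Put $\Delta_H=\partial_\rho^2+2\coth\rho\,\partial_\rho$ and $Z=1+z_S$. Then
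\[
e^{2s}\Box=\partial_s^2+2\partial_s-\Delta_H,\quad \partial_t=-e^{-s}(\cosh\rho\,\partial_s-\sinh\rho\,\partial_\rho),\quad u_s=\frac{V'}Z,\quad u_\rho=-\frac{z_\rho V'}Z .
\]
Using \eqref{omega}, we find $e^{2s}\cP(u)=V'(S)\,\cN(z)$, where $p=p(S)$ and
\begin{equation}\label{N}
\begin{split}
\cN(z)={}&(1-z_\rho^2)\Big(\frac p{Z^2}-\frac{z_{SS}}{Z^3}\Big)+\frac{2+\Delta_Hz}Z-\frac{2z_\rho z_{S\rho}}{Z^2}-(p+2)e^{2z}\\
&-\gamma e^{S+z}\,\frac{\cosh\rho+z_\rho\sinh\rho}Z .
\end{split}
\end{equation}
The rapidly varying function $g$ is no longer composed with the unknown. The first line of \eqref{N} vanishes at $z=0$, and its linearization there is
\[
Lz=\Delta_Hz-z_{SS}-2(p+1)z_S-2(p+2)z .
\]
Let $[z]$ be the list consisting of $z$, its first and second derivatives, and $\Delta_Hz$. Put $\rho_k=\log(2\eps^{-2})$.

\begin{lemma}\label{LL}
Let $\rho_k+1\le R\le\rho_k+N$. Let $f=\cO(1)$ on $I\times[-R,R]$ be even in $\rho$. Then $Lz=f$ has an even solution on $I\times[-R+1,R-1]$ with $[z]=\cO(\eps^{-K})$.
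\end{lemma}
\begin{proof}
The substitution $\zeta=b_k^{-1}e^S\sinh\rho\,z$ turns the equation into
\begin{equation}\label{zeta}
\zeta_{\rho\rho}+(B-4)\zeta=F,\qquad B=-\omega^{-2}\partial_S\,\omega^2\partial_S,\qquad F=b_k^{-1}e^S\sinh\rho\,f .
\end{equation}
Multiply $F$ by an even cut-off that equals $1$ for $|\rho|\le R-1$ and is supported in $|\rho|<R$. Then $F$ is odd and $F=\cO(\eps^{-K})$. With Neumann conditions, $B$ is self-adjoint and non-negative on $L^2_\omega=L^2(I,\omega^2dS)$. Define the odd solution
\[
\zeta(\rho)=\frac12\int_\R\frac{\sin(|\rho'|\sqrt{B-4})}{\sqrt{B-4}}\,F(\rho-\rho')\,d\rho' .
\]
The operator in the integral has norm at most $e^{2|\rho'|}$, and derivatives in $\rho$ fall on $F$. Let $|\rho|\le R$. Then the $L^2_\omega$ norm of $\partial_\rho^j\zeta$ is at most $C_j\eps^{-K}\sup_I\omega$. By \eqref{zeta}, the same holds for $B\partial_\rho^j\zeta$, and hence for $\partial_S\partial_\rho^j\zeta$. Sobolev's inequality gives
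\begin{equation}\label{crude}
|\partial_\rho^j\zeta|\le C_j\eps^{-K}\ \text{ for }S\in I_0,\qquad M_j:=\sup_{I\times[-R,R]}|\partial_\rho^j\zeta|\le C_j\eps^{-K}b_k^{-2N}.
\end{equation}

To remove the factor $b_k^{-2N}$, integrate $(\omega^2\zeta_S)_S=-\omega^2B\zeta$ from an endpoint of $I$. Since $\omega$ is monotone on the tails, $|\zeta_S|\le\eps^{3/2}\sup|B\zeta|$ there. The same holds for $\partial_\rho^j\zeta$. Integrating outwards from $I_0$ and using \eqref{zeta}, we get
\[
M_j\le C_j\eps^{-K}+\eps^3(4M_j+M_{j+2}),\qquad\text{so}\qquad M_j\le C_j\eps^{-K}+\eps M_{j+2}.
\]
Iterate this at least $2N/\delta$ times, and then use \eqref{crude}. The result is $M_j\le C_j\eps^{-K}$.

The same integration now gives $|\partial_S\partial_\rho^j\zeta|\le C_j\eps^{-K}$ on all of $I$. The remaining derivatives are estimated inductively from $\zeta_{SS}=\zeta_{\rho\rho}-4\zeta-2p\zeta_S-F$. Finally, $\zeta$ is odd, so division by $\sinh\rho$ preserves these bounds.
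\end{proof}

Below, $\partial^\alpha$ denotes derivatives in $(t,r)$.

\begin{lemma}\label{Lfront}
For each $N$ there is $d_N>0$ such that, if $b_k\le d_N$, there is a smooth radial function $u_k$ on $\mathcal K$ with the following properties.
\begin{enumerate}[(i)]
\item $u_k=A_k$ for $\tau\ge(1-\eps)a_k$, $u_k=A_{k+1}$ for $\tau\le(1+2\eps)a_k'$, and $|u_k|\le|A_{k+1}|$.
\item $|\partial^\alpha u_k|+b_k^{-N/3}|\partial^\alpha\cP(u_k)|\le C_{N,\alpha}b_k^{-K(1+|\alpha|)}$.
\item At each point, $g'(u_k)=g'(V(S))$ for some $S$ with $|S-s|\le b_k^{3/4}$.
\item $|\partial_tu_k|\ge cv_k\cosh\rho$ for $\frac12a_k\le\tau\le\frac45a_k$, with $c$ independent of $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
On $I\times\{|\rho|\le\rho_k+N\}$, the coefficients $e^S\cosh\rho$ and $e^S\sinh\rho$ are $\cO(b_k)$. In particular $\cN(0)=\cO(b_k)$. The expression \eqref{N} is analytic in $[z]$ near $0$ and affine in $p$. So if $[z],[z']=\cO(\eps^{-K}b_k)$ and $[z-z']=\cO(X)$, then, with a larger $K$,
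\[
\cN(z)-\cN(z')-L(z-z')=\cO(\eps^{-K}b_kX).
\]
Start from $z_0=0$, and solve $L(z_{n+1}-z_n)=-\cN(z_n)$ by Lemma \ref{LL}. By induction and \eqref{delta}, $\cN(z_n)=\cO(b_k^{1+n/2})$ for $|\rho|\le\rho_k+N-n$. Summing the increments gives $[z_n]=\cO(\eps^{-K}b_k)$, with the exponent of Lemma \ref{LL}. Take $z=z_N$. If $d_N$ is small, then $|[z]|\le b_k^{3/4}$, so $S\mapsto S+z$ is invertible.

On the outer half of the right tail, cut off $V-A_k$ so that it vanishes near the endpoint. Do the same with $V-A_{k+1}$ on the left. Define $u_k$ by \eqref{hod} with this modified profile, and extend it by the two constants. By \eqref{hyp}, the points of $\mathcal K$ with $\tau\le a_k$ satisfy $e^{|\rho|}\le a_k/T_k=\eps^{-2}$. So $u_k$ is defined on all of $\mathcal K$, and (i) holds.

By \eqref{hyp} and the definition of $\cO$, each derivative in $(t,r)$ costs at most a factor $b_k^{-K}$. Where the profile is unmodified, $\cP(u_k)=e^{-2s}V'\cN(z)$. Where it is modified, $g$ is linear, and $u_k$ differs from $A_k$ or $A_{k+1}$ by a term containing the factor $y_\pm\le b_k^{N/3}$. This proves (ii). Property (iii) holds because $g'$ is constant for $0\le y_\pm\le\frac12$. Property (iv) follows from \eqref{speed} and $\partial_tu_k=-e^{-s}V'(S)(\cosh\rho+z_\rho\sinh\rho)/Z$.
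\end{proof}

\subsection{Gluing}
Shrink the numbers $d_N$ so that they decrease to $0$ and $C_{N,\alpha}d_N\le1$ for $|\alpha|\le N$. Let $b_1\le d_1$. For each $k\ge1$, take $u_k$ from Lemma \ref{Lfront} with the largest $N$ such that $b_k\le d_N$.

Define $u_0(t)$ by cutting off $U_0-A_1$, so that $u_0=U_0$ for $t\le-\frac74b_1$ and $u_0=A_1$ for $t\ge-\frac32b_1$. In between, $y\le\exp(-\eps_1^{-4}/4)$. Note that $g'(u_0)=g'(U_0)$.

Consider the nested regions
\[
R_0=\mathcal K,\qquad R_k=\mathcal K\cap\{a\le a_k,\ b\le b_k\}\quad(k\ge1).
\]
In the $k$-th coordinates, $\tau^2=(T_k+a)(T_k+b)$. Outside $R_k$ we therefore have $\tau\ge a_k$. On $R_{k+1}$ we have $\tau\le(1+\eps_k)a_k'$, because $a_{k+1}\le\eps_kT_k$ and $T_k=\eps_kb_{k+1}$. On $R_1$ we have $t\ge-b_1$. So $u_k=u_{k+1}=A_{k+1}$ near the boundary of $R_{k+1}$ in $\mathcal K$, and
\[
\bar u=u_k\quad\text{on }R_k\setminus R_{k+1},\qquad k\ge0,
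\]
defines a smooth function on $\mathcal K$. Put $b_0=20b_1$ and $\mathcal T=\mathcal K\cap\{b\le b_0\}$.

\begin{proposition}\label{Papp}
The error $E=\cP(\bar u)$ vanishes for $t\le-2b_1$. For all $M$ and $\alpha$, uniformly in $b_1$,
\begin{equation}\label{flat}
|\partial^\alpha E|\le C_{M,\alpha}b^M,\qquad|\partial^\alpha\bar u|\le C_\alpha b^{-C_\alpha}\qquad\text{on }\mathcal T .
\end{equation}
\end{proposition}
\begin{proof}
For $u_0$ this is clear. For $k\ge1$ we have $b_k^2\le a_{k+1}\le b\le b_k$ on $R_k\setminus R_{k+1}$. If the order $N$ attached to $k$ is large in terms of $M$ and $\alpha$, then \eqref{flat} follows from Lemma \ref{Lfront}(ii) and $C_{N,\alpha}\le b_k^{-1}$. Only finitely many other values of $N$ remain, and for each of them $b_k>d_{N+1}$.
\end{proof}

\section{Energy concentration}
\subsection{The linearized equation}
Put $\cW=g'(\bar u)-\gamma^2/4$. We split $\mathcal T$ into the strips $\Sigma_k=\mathcal T\cap\{b_{k+1}<b\le b_k\}$, $k\ge0$, and set
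\[
\|Y\|_M=\sup_{k\ge0}\ b_k^{-M}\sup_{\Sigma_k}|Y| .
\]
For $k\ge1$ we split $\Sigma_k$ into two \emph{cells}, $P_k=\Sigma_k\cap\{a>a_k\}$ and $Q_k=\Sigma_k\cap\{a\le a_k\}$. The strip $\Sigma_0=Q_0$ is a single cell. Each cell meets only one front: $\bar u=u_{k-1}$ on $P_k$, and $\bar u=u_k$ on $Q_k$. By \eqref{gbounds}, $|\cW|\le b_k^{-K}$ on $\Sigma_k$.

\begin{lemma}\label{Lcell}
Let $D\subset\Sigma_k$ be a cell. If $Y$ and $F$ are bounded, vanish outside $D$, and satisfy $Y+1_D\cW\cS Y=F$, then $\|Y\|_\infty\le b_k^{-K}\|F\|_\infty$.
\end{lemma}
\begin{proof}
Let $\bar u=u_j$ on $D$, and suppose first that $j\ge1$. We use the coordinates $(s,\rho)$ and the functions $V,W,\omega$ of the $j$-th front. On $D$ we have $e^s\le2b_j$ and $\rho\le\rho_j$. Put
\[
\Theta=1_De^{2s}\big(g'(u_j)-g'(V(s))-\gamma^2/4\big).
\]
Since $V$ is monotone, \eqref{gbounds} bounds the total variation of $g'(V)$ by $Cm_{j+1}^2$. By Lemma \ref{Lfront}(iii), for each $\rho$,
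\[
\int1_D\,|g'(u_j)-g'(V(s))|\,ds\le Cb_j^{3/4}m_{j+1}^2 .
\]
The integrand is at most $Cm_{j+1}^2$, and $b_jm_{j+1}\le\eps_j^{-K}$. Hence $\|\Theta\|_{L^2_s}\le\eps_j^{-K}b_j^{3/8}$. By \eqref{delta} and \eqref{omega}, Lemma \ref{LE} applies with $\Lambda=\eps_j^{-K}$ to
\[
\phi_{\rho\rho}-\phi_{ss}-(W+\Theta)\phi=-e^{2s}rF .
\]
It gives $|\phi|\le\eps_j^{-K}\|F\|_\infty$ on $D$.

We claim that $\phi=r\cS Y$ on $D$. By finite speed of propagation, $\phi$ vanishes at every point that has no predecessor in $D$. Since $D$ is defined by bounds on $a$ and on $b$, a point lying between two points of $D$ in our order belongs to $D$. So $\phi$ vanishes at the predecessors of $D$ that lie outside $D$. On the set of all predecessors of $D$ it therefore solves $\phi_{tt}-\phi_{rr}+1_D\cW\phi=rF$, with zero data on the axis. So does $r\cS Y$, and the claim follows from uniqueness.

Thus $|rY|\le|F|+1_D|\cW||\phi|\le b_k^{-K}\|F\|_\infty$. Lemma \ref{LS}(i) bounds $\cS Y$, and the equation then bounds $Y$.

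If $j=0$, we argue in the same way with $(s,\rho)=(t,r)$, $W=g'(U_0(t))-\gamma^2/4$, $\Theta=0$ and $\Lambda=Cm_1$. In this case $\omega=e^{\gamma t/2}U_0'>0$ satisfies $\omega''+W\omega=0$.
\end{proof}

\begin{proposition}\label{Plin}
There is $K_1=K_1(\delta)$ with the following property. Let $M\ge2$, and let $F$ be continuous with $\|F\|_{M+K_1}<\infty$. Then $Y+\cW\cS Y=F$ has a continuous solution $Y=\mathcal GF$ with
\[
\|\mathcal GF\|_M\le C\|F\|_{M+K_1}.
\]
The operator $\mathcal G$ is linear and does not depend on $M$. If $F=0$ for $a\ge2b_1$, then so is $\mathcal GF$.
\end{proposition}
\begin{proof}
Suppose first that $F=0$ for small $b$. Lemma \ref{LS}(ii) gives a unique solution $Y$ that vanishes for small $b$, and it has the stated support property. Let $\mu_k=\sup_{b\le b_k}|Y|$.

All predecessors of $P_k$ lie in $P_k$. Those of $Q_k$ lie in $Q_k\cup P_k\cup\{b\le b_{k+1}\}$. On a cell $D$, the function $1_DY$ solves the equation of Lemma \ref{Lcell} with right-hand side $1_D(F-\cW\cS(1_{D^c}Y))$. Applying that lemma to $P_k$ and then to $Q_k$, we obtain
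\[
\mu_k\le b_k^{-K}\Big(\mu_{k+1}+\sup_{\Sigma_k}|F|\Big).
\]
Since $b_{i+1}=b_i^{1+3\delta}$ for $i\ge1$, we have $\prod_{i=0}^jb_i^{-K}\le b_j^{-K_1}$ with $K_1=K(2+\frac1{3\delta})$. Hence
\[
\mu_k\le\sum_{j\ge k}b_j^{-K_1}\sup_{\Sigma_j}|F|\le Cb_k^M\|F\|_{M+K_1}.
\]
For general $F$, multiply by continuous cut-offs that vanish in shrinking neighbourhoods of the vertex. The corresponding solutions converge in $\|\cdot\|_{M-1}$, and the estimate passes to the limit.
\end{proof}

\subsection{The exact solution in the cone}
\begin{theorem}\label{Tcone}
If $b_1$ is small, there is a smooth radial function $v$ on $\mathcal T$, smooth up to $a=0$, such that
\[
\cP(\bar u+v)=0,\qquad|v|+|\partial_tv|\le1,\qquad v=0\ \text{ for }a\ge2b_1 .
\]
\end{theorem}
\begin{proof}
Put $v=e^{-\gamma t/2}\cS Y$ and $\mathcal R(v)=g(\bar u+v)-g(\bar u)-g'(\bar u)v$. It suffices to solve
\begin{equation}\label{fix}
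Y=-\mathcal G\big[e^{\gamma t/2}\big(E+\mathcal R(v)\big)\big]
\end{equation}
among continuous functions that vanish for $a\ge2b_1$. On $\Sigma_k$, \eqref{gbounds} gives $|g''(\bar u+v)|\le b_k^{-K}$ for $|v|\le1$. So for $\|Y\|_M,\|Y'\|_M\le1$,
\begin{equation}\label{quad}
\|\mathcal R(v)-\mathcal R(v')\|_{2M-K}\le C\big(\|Y\|_M+\|Y'\|_M\big)\|Y-Y'\|_M .
\end{equation}
Take $M=K_1+K+2$. By \eqref{flat}, $\|E\|_{M+K_1}\le Cb_1$. Thus the right-hand side of \eqref{fix} is a contraction on a ball of radius $Cb_1$ in the norm $\|\cdot\|_M$. Lemma \ref{LS}(i) gives the bounds on $v$ and $\partial_tv$.

If $\|Y\|_{M'}<\infty$ for some $M'\ge M$, then \eqref{fix} and the quadratic bound on $\mathcal R$ give $\|Y\|_{M'+2}<\infty$. Hence $Y\in X^0$. Finally,
\[
Y=\tfrac{\gamma^2}4\cS Y-e^{\gamma t/2}\big(E+g(\bar u+v)-g(\bar u)\big).
\]
If $Y\in X^n$, then $v\in X^{n+1}$ by Lemma \ref{LS}(iii). The right-hand side then lies in $X^{n+1}$, by the polynomial bounds \eqref{gbounds} and \eqref{flat}. So $v$ is smooth and even in $r$, and hence smooth in $(t,x)$.
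\end{proof}

\subsection{Connection to an equilibrium}
\begin{proof}[Proof of Theorem \ref{T1}]
Choose $r_0\le1$ with $\{|x|\le4r_0\}\subset\Omega$. Fix $b_1<r_0/10$ as small as required above. We construct $h$ in the form $h_1+h_2$.

\textbf{Step 1. Cutting off $v$.} If $r\le7b_1$ and $a\le2b_1$, then $b\le16b_1$. So $v$ extends by zero to $\mathcal K\cap\{r\le7b_1\}$. Let $\chi_1(r)$ be a cut-off with values in $[0,1]$, equal to $1$ for $r\le5b_1$ and to $0$ for $r\ge6b_1$. Put $\tilde u=\bar u+\chi_1v$ on $\mathcal K$. Then $\tilde u=U_0(t)$ for $t\le-8b_1$, and $\cP(\tilde u)$ is supported in $\{5b_1\le r\le6b_1,\ t\ge-8b_1\}$.

In $\mathcal K\cap\{4b_1\le r\le7b_1\}$, the function $\bar u$ is given by \eqref{U0}. Where $\chi_1v\ne0$ in this region, $\partial_t\bar u\ge e^{-8}v_1>1$. So $\partial_t\tilde u>0$ throughout the region. Consequently $(t,r)\mapsto(r,\tilde u)$ maps it diffeomorphically, up to the boundary, onto
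\[
\{(r,s):\ 4b_1\le r\le7b_1,\ 0<s\le\tilde u(-r,r)\}.
\]
Define $h_1$ on this set by $h_1(r,\tilde u(t,r))=\cP(\tilde u)(t,r)$. It vanishes for small $s$ and for $r\notin[5b_1,6b_1]$, so it extends to a function in $\mathcal C_0^\infty((4b_1,7b_1)\times(0,\infty))$. Now $\cP(\tilde u)=h_1(|x|,\tilde u)$ in all of $\mathcal K$.

\textbf{Step 2. The boundary condition.} Choose $\varphi\in\mathcal C^\infty(\bar\Omega)$ that is positive in $\Omega$, equals $1$ for $|x|\le4r_0$, and equals the first Dirichlet eigenfunction near $\partial\Omega$. Put
\[
\ell(t)=b_1^{-1/2}e^{t/b_1},\qquad\kappa_0=-b_1^{-2}-\gamma b_1^{-1},\qquad\kappa(x)=\kappa_0+\Delta\varphi/\varphi\in\mathcal C^\infty(\bar\Omega).
\]
Then $\ell\varphi$ solves $\partial_t^2u+\gamma\partial_tu-\Delta u+\kappa u=0$. Define
\[
h_2(x,s)=\chi_2(|x|)\chi_3(s)\big(g(s)-\kappa(x)s\big).
\]
Here $\chi_2$ is smooth, with $\chi_2=0$ for $r\le r_0$ and $\chi_2=1$ for $r\ge2r_0$. The function $\chi_3\in\mathcal C_0^\infty(\R)$ equals $1$ near $[0,\ell(0)\max\varphi]$. Then $h=h_1+h_2$ satisfies \textbf{(H)} and vanishes near $x=0$.

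For $t\le-8b_1$ we have $g(\ell)=\kappa_0\ell$ and $h_1(|x|,\ell)=0$. So $\ell\varphi$ solves \eqref{eq} for these times.

\textbf{Step 3. Continuation up to $t=0$.} Consider the equation on $\R^3$ with $\kappa$ replaced by $\kappa_0$ in $h_2$. Let $u^\flat$ be its smooth solution that equals $\ell(t)$ for $t\le-8b_1$, on its maximal interval $(-\infty,t_*)\subset(-\infty,0)$. It is radial. By finite speed of propagation, $u^\flat=\ell$ for $|x|\ge3r_0$, and $u^\flat=\tilde u$ in $\mathcal K$. Hence
\[
u=u^\flat+\ell(\varphi-1)
\]
is a smooth solution of \eqref{eq}. Its energy does not increase and $G\ge-C$, so $\xi_u$ is bounded in $\mathscr E$.

Suppose that $t_*<0$. For $|x|\le|t_*|$ and $t<t_*$ we are in $\mathcal K$ and away from its vertex, so $u$ is bounded there. For $|t_*|\le|x|\le3r_0$, $u$ is bounded by the radial Sobolev inequality. Thus $u^\flat$ stays bounded as $t\uparrow t_*$. A bounded smooth solution of a semilinear wave equation can be continued, which is a contradiction. So $t_*=0$, and (i) holds.

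\textbf{Step 4. Concentration.} Let $t_k=-b_k/8$, and consider the shell $0\le a\le T_k$ at time $t_k$. It lies in $\{|x|\le|t_k|\}$, and its volume is comparable to $b_k^2T_k=\eps_k^4b_k^3$. On the shell, $b=b_k/4-a$. So it lies in $Q_k$, and
\[
\tfrac12a_k\le\tau\le\tfrac45a_k,\qquad\cosh\rho=\frac{T_k-t_k}\tau\ge\frac1{8\eps_k^2}.
\]
There $u=u_k+v$. Lemma \ref{Lfront}(iv) and Theorem \ref{Tcone} give $|\partial_tu|\ge cv_k\eps_k^{-2}$. By \eqref{sizes}, the integral in \eqref{conc} is at least $cv_k^2b_k^3\ge c/4$.
\end{proof}

\section{Absence of the attractor}
By a weak solution we mean a distributional solution with $\xi_u\in L^\infty_{loc}(\mathscr E)$ and $g(u)\in L^1_{loc}(L^1(\Omega))$. We take its weakly continuous representative in $\mathscr E$.

\begin{proof}[Proof of Theorem \ref{T2}]
(i) The set $B=\{\xi_u(t):t\le-1\}$ is a bounded segment of smooth data. Let $t'<0$. For every $t\ge1$, the point $\xi_u(t')$ is reached at time $t$ by the smooth solution that starts from $\xi_u(t'-t)\in B$. So it lies in every weak neighbourhood of a weakly attracting set $\mathscr A$, and hence in $\mathscr A$. An attracting set is also weakly attracting.

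For a precompact subset of $L^2$, the squares of its elements are uniformly integrable. So \eqref{conc} shows that $\mathscr A$ is not precompact in $\mathscr E$. Sets of finite fractal dimension and bounded subsets of $H^{1+s}\times H^s$ are precompact, and the remaining claims follow.

(ii) We follow Strauss \cite{strauss}. Replace $g$ by $g^n=g_0+\dots+g_n\in\mathcal C_0^\infty(\R)$. Let $u^n$ be the global solution that equals $u$ for $t\le-1$. For each $t'<0$, $u$ is bounded on $(-\infty,t']$, so $u^n=u$ there for large $n$.

The conditions \eqref{G} hold for $g^n$ uniformly in $n$. The energy equality bounds $\xi_{u^n}$ in $\mathscr E$. Testing with $u^n$ bounds $u^ng^n(u^n)$ in $L^1$ on bounded time intervals. Since $|g^n|\le|g|$, the functions $g^n(u^n)$ are uniformly integrable. A subsequence of $u^n$ converges almost everywhere, and by Vitali's theorem the limit is a global weak solution extending $u$.

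For any weak extension, $1_{\{|x|>|t_k|\}}\partial_tu(t_k)\rightharpoonup\partial_tu(0)$ in $L^2$. By \eqref{conc},
\[
\liminf_{k\to\infty}\|\partial_tu(t_k)\|^2\ge\|\partial_tu(0)\|^2+c_0 .
\]
The other terms of $\mathcal E_u$ are sequentially weakly lower semicontinuous, by Fatou's lemma in the case of $G$. This gives the drop in energy.

(iii) Let $\Omega$ be star-shaped with respect to $x_0$, and put $Xw=(x-x_0)\cdot\nabla w$. Multiplying \eqref{eq} by $Xw$ gives
\begin{align*}
\frac d{dt}\langle\partial_tw,Xw\rangle={}&\frac12\|\nabla w\|^2+3\int_\Omega G(w)+\frac12\int_{\partial\Omega}\big((x-x_0)\cdot n\big)|\partial_nw|^2\\
&-\frac32\|\partial_tw\|^2+\langle h-\gamma\partial_tw,Xw\rangle .
\end{align*}
The boundary term is non-negative, and $h$ is bounded. For small $\eta>0$, the functional $\Phi=\mathcal E_w-\eta\langle\partial_tw,Xw\rangle$ is comparable to $\mathcal E_w$ up to additive constants. It satisfies
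\[
\Phi'\le-\frac\gamma2\|\partial_tw\|^2-\frac\eta4\|\nabla w\|^2-3\eta\int_\Omega G(w)+C\le-c\Phi+C .
\]
Gronwall's inequality completes the proof.
\end{proof}

\section{Conclusion}
For any growth exponent above five, the growth and sign conditions no longer imply the existence of a global attractor, even for a scalar autonomous equation with a strict Lyapunov function. Compactness is lost along a single smooth orbit in the unstable manifold of an equilibrium. In the scheme of \cite{ksz,zlzm}, the regularity of a complete trajectory is proved near $t=-\infty$ and then propagated forward. Our solution is smooth near $t=-\infty$, so it is the second step that fails, and the conclusion fails with it.

\begin{remark}\label{R}
The construction uses that $g$ vanishes at the levels $A_k$, with $g'(A_k)\to-\infty$. So $g$ satisfies the hypotheses of the sub-quintic theory, apart from the value of $q$. It does not satisfy the additional coercivity or monotonicity conditions imposed in \cite{ball,cv,zelik,zlzm} at higher growth rates. We do not decide whether a strong attractor exists when $g(u)$ behaves like $|u|^{q-1}u$ with $q>5$. Also, our source $h$ depends on $u$, although only for bounded $u$ and away from the singular point. It serves only to connect the solution of Theorem \ref{Tcone}, which solves the equation with $h=0$, to an equilibrium.
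\end{remark}

\end{document}
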